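\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weight modules of indefinite Kac--Moody algebras]{Non-integrable weight modules of Kac--Moody algebras of indefinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
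We consider simple weight modules with finite weight multiplicities over a symmetrizable Kac--Moody algebra of indefinite type. We classify the non-integrable ones for all simply-laced algebras, for all hyperbolic algebras of rank at least three, and more generally whenever the set of limit roots is connected. Up to an automorphism, each of them is a twisted localization of a simple highest weight module. With no assumption on the limit roots, we classify all such modules, integrable or not, whose support lies in a half-space.

\medskip\noindent 2020 MSC: 17B67, 17B10

\noindent Keywords and phrases: Kac--Moody algebra, weight module, localization, imaginary cone, limit root.
\end{abstract}

\section*{Introduction}

The simple weight modules with finite weight multiplicities of a finite-dimensional reductive Lie algebra were classified in two steps. In 1990 S.~Fernando showed that each of them is parabolically induced from a cuspidal module, and that cuspidal modules occur only in types $A$ and $C$, \cite{Fe}. Ten years later O.~Mathieu obtained all cuspidal modules from highest weight modules by twisted localization, \cite{M}. For affine Kac--Moody algebras, the integrable modules were found by V.~Chari and A.~Pressley, \cite{Ch}, \cite{CP}, and the modules of nonzero level by V.~Futorny and A.~Tsylke, \cite{FT}. The general affine case is treated by I.~Dimitrov and D.~Grantcharov in \cite{DG}. The same program has been carried out for affine Lie superalgebras (see \cite{Y} and its references) and for polynomial vector fields, \cite{CG}, \cite{XL}, \cite{GS}.

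For the remaining Kac--Moody algebras, those of indefinite type, we know of no classification that goes beyond highest and lowest weight modules. Several things stand in the way. A parabolic set of roots may cut through the cone of imaginary roots, and then it is not conjugate to a standard one. The Casimir operator is not defined on a general weight module. Finally, the literal analogue of Fernando's theorem is false. The adjoint representation is neither cuspidal nor parabolically induced, and R.~Borcherds constructed many more integrable modules of the same kind from lattice vertex algebras, \cite{Bo}.

We show that for a large class of algebras the theorems of Fernando and Mathieu fail \emph{only} for integrable modules. Let $\g$ be an indecomposable symmetrizable Kac--Moody algebra of indefinite type, and let $\Lambda$ be the set of accumulation points of the rays spanned by its positive real roots. Assume that $\Lambda$ is connected. This holds if $\g$ is simply-laced, for instance $E_{10}$ or $E_{11}$, and if $\g$ is hyperbolic of rank at least three (Proposition \ref{prop-connected}). Our main result, Theorem \ref{th-main}, says that every non-integrable simple weight $\g$-module with finite weight multiplicities is then, up to the Weyl group and the Chevalley involution, a twisted localization of a simple highest weight module. Equivalently, it is the simple quotient of a module induced from a cuspidal module of a finite-dimensional standard Levi subalgebra. We also determine all isomorphisms among these modules. In particular, the loop and imaginary constructions of the affine theory give no further non-integrable modules. For arbitrary $\Lambda$ we prove the same classification for all simple modules whose support lies in a half-space.

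Two cases are not settled here, and both concern modules whose support lies in no half-space. We do not classify the integrable ones. If $\Lambda$ is disconnected, as it is in rank two, we do not know whether there are non-integrable ones.

One step of the proof follows a method used by A.~Cavaness and D.~Grantcharov for vector fields on $\C^2$, \cite{CG}, which builds on \cite{M}. With the ad-nilpotent root vectors sorted into injective and locally nilpotent ones, this step applies twisted localization to create a primitive vector. The use of the cone spanned by the injective roots goes back to \cite{Fe} and \cite{DMP}. In indefinite type two more ingredients are needed before localization can be applied. The first is an inequality between root multiplicities and weight multiplicities, which keeps the support away from parts of the imaginary cone (Proposition \ref{prop-key}). The second is the topology of $\Lambda$. Limit roots appear in \cite[Chapter 5]{K} and were studied systematically in \cite{HLR} and \cite{DHR}.

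After fixing notation in Section 1, we recall twisted localization and parabolic induction in Section 2. Section 3 concerns the imaginary cone, root multiplicities, and limit roots. The classification is proved in Section 4.

\section{Notation and Conventions}

We work over $\C$ and follow \cite{K}. Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable symmetrizable generalized Cartan matrix of indefinite type, and let $\g=\g(A)$. We write $\h$ for the Cartan subalgebra, $e_i,f_i$ for the Chevalley generators, $\alpha_i$ and $\alpha_i^\vee$ for the simple roots and coroots, $W$ for the Weyl group, and $(\,,\,)$ for the standard invariant form. The sets of positive, real, and positive imaginary roots are $\Delta_+$, $\Delta^{re}$, and $\Delta_+^{im}$. We put $m(\beta)=\dim\g_\beta$, and for $\alpha\in\Delta^{re}$ we fix a nonzero $e_\alpha\in\g_\alpha$.

Let $Q$ be the root lattice, $Q^+=\sum_i\Z_{\geq0}\alpha_i$, and $V=\R Q$. We fix a Euclidean norm $\|\cdot\|$ on $V$. The interior and the closure of $X\subset V$ are $X^\circ$ and $\overline X$. We write $y\leq y'$ if $y'-y\in\sum_i\R_{\geq0}\alpha_i$, and $I(y)$ for the set of indices of the nonzero coordinates of $y$. A vector $y\geq0$ is \emph{antidominant} if $(y,\alpha_i)\leq0$ for all $i$. It is \emph{strictly antidominant} if all these inequalities are strict and $I(y)=I$.

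The following facts will be used freely, \cite[Theorems 4.3 and 5.4]{K}.
\begin{itemize}
\item Strictly antidominant elements of $Q$ exist, and no nonzero $y\geq0$ is orthogonal to $V$.
\item A connected $J\subset I$ supports a nonzero antidominant element of $Q$ if and only if $J$ is not of finite type.
\item $\Delta_+^{im}$ is the union of the $W$-orbits of the nonzero antidominant $\beta\in Q$ with $I(\beta)$ connected.
\end{itemize}
Note also that a $W$-stable subspace of $V$ that is not orthogonal to $V$ contains a simple root, and hence equals $V$.

A \emph{finite weight module} is a module $M=\bigoplus_{\mu\in\h^*}M^\mu$ on which $\h$ acts diagonally, with $\dim M^\mu<\infty$ for all $\mu$, and whose support $\Supp M=\{\mu\mid M^\mu\neq0\}$ lies in one coset $\lambda+Q$. The last condition is automatic for simple modules. The support \emph{lies in a half-space} if some nonzero $\xi\in V^*$ is bounded above on $\Supp M-\lambda$.

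By ${}^\omega M$ we denote the twist of $M$ by the Chevalley involution. By ${}^wM$ we denote the twist by a standard lift of $w\in W$ to an automorphism of $\g$, normalized so that $\Supp{}^wM=w\Supp M$. Its isomorphism class does not depend on the lift.

\section{Preliminaries}

\subsection{Injective and locally nilpotent actions}
For $\alpha\in\Delta^{re}$ the operator $\ad e_\alpha$ is locally nilpotent. Hence, in any $\g$-module, the vectors killed by a power of $e_\alpha$ form a submodule. So on a simple module $e_\alpha$ is either injective or locally nilpotent.

\begin{lemma}\label{lem-string}
Let $e_\alpha$ be locally nilpotent on a finite weight module $M$. Then, for each $\mu$, only finitely many $\mu+k\alpha$ with $k\geq0$ are weights of $M$.
\end{lemma}
\begin{proof}
Otherwise, for infinitely many $k>0$ there is a nonzero $v_k\in M^{\mu+k\alpha}$ with $e_\alpha v_k=0$. For large $k$ the vector $e_{-\alpha}^kv_k\in M^\mu$ is nonzero. These vectors are eigenvectors of the Casimir element of the $\mathfrak{sl}_2$ attached to $\alpha$, with infinitely many different eigenvalues. This contradicts $\dim M^\mu<\infty$.
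\end{proof}

For a simple finite weight module $M$ let
$$S(M)=\{\alpha\in\Delta^{re}\mid e_\alpha\text{ is injective on }M\}.$$
By Lemma \ref{lem-string}, $\alpha\in S(M)$ if and only if some ray $\mu+\Z_{\geq0}\alpha$ contains infinitely many weights. In this case $\Supp M+\alpha\subset\Supp M$. If $\pm\alpha\notin S(M)$, then $\Supp M$ is stable under the reflection $s_\alpha$, and therefore so is $S(M)$. The module $M$ is integrable if and only if $S(M)=\emptyset$. Clearly $S({}^wM)=wS(M)$.

\subsection{Twisted localization}
We recall the construction of \cite[\S4]{M}, in the generality of \cite[\S2]{CG}. Let $\Sigma$ be a finite set of linearly independent positive real roots such that the elements $e_{-\beta}$, $\beta\in\Sigma$, commute. They generate an Ore subset of $U=U(\g)$. Denote the localization by $D_\Sigma U$, and set $D_\Sigma M=D_\Sigma U\otimes_UM$. For $f=e_{-\beta}$ and $t\in\C$ the formula
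$$\phi_{t\beta}(u)=\sum_{k\geq0}\binom tk(\ad f)^k(u)f^{-k}$$
defines an automorphism of $D_\Sigma U$. These automorphisms combine into an action $x\mapsto\phi_x$ of the additive group $\C\Sigma$. The \emph{twisted localization} $D_\Sigma^xM$ is the space $D_\Sigma M$ on which $u$ acts as $\phi_{-x}(u)$.

The weights of $D_\Sigma^xM$ are those of $D_\Sigma M$ shifted by $-x$. An element of $U$ that commutes with all $e_{-\beta}$, $\beta\in\Sigma$, is fixed by $\phi_x$. If $M$ is simple and these $e_{-\beta}$ are injective on $M$, then $D_\Sigma^xM$ is a simple $D_\Sigma U$-module.

\subsection{Parabolic induction}
For $J\subset I$ let $Q_J=\sum_{j\in J}\Z\alpha_j$, let $\Delta_J$ be the set of roots in $Q_J$, and let $W_J$ be the corresponding subgroup of $W$. We have the standard decomposition $\g=\n_J^-\oplus\lv_J\oplus\n_J^+$, where $\lv_J=\h\oplus\bigoplus_{\alpha\in\Delta_J}\g_\alpha$. We say that $J$ is of finite type if all its connected components are. The empty set is allowed.

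Let $J$ be of finite type, so that $\lv_J$ is finite-dimensional and reductive. A simple finite weight $\lv_J$-module $N$ is \emph{cuspidal} if all root vectors of $\lv_J$ act injectively on it. Then all its weight spaces have the same dimension. For $J=\emptyset$ a cuspidal module is just a weight $\lambda\in\h^*$. The cuspidal modules are classified in \cite{M}. We need the following part of that classification.

\begin{theorem}[Fernando \cite{Fe}, Mathieu {\cite[\S\S4--6]{M}}]\label{th-FM}
Let $N$ be a cuspidal $\lv_J$-module. Then the components of $J$ are of type $A$ or $C$. There are a basis $\Sigma\subset\Delta_J\cap\Delta_+$ of $Q_J$ with commuting $e_{-\beta}$, an element $x\in\C\Sigma$, and a simple highest weight $\lv_J$-module $L^J(\lambda)$ on which all $e_{-\beta}$, $\beta\in\Sigma$, are injective, such that $N\simeq D_\Sigma^xL^J(\lambda)$.
\end{theorem}

Let $\n_J^+$ act trivially on $N$, and denote by $L_J(N)$ the simple quotient of $U\otimes_{U(\lv_J\oplus\n_J^+)}N$. Write $L(\lambda)=L_\emptyset(\lambda)$ for the simple highest weight $\g$-module. Localization commutes with this induction, as in \cite[\S13]{M} and \cite[\S4]{CG}:

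\begin{proposition}\label{prop-ind}
In the notation of Theorem \ref{th-FM}, $L_J(N)$ is a finite weight module, $S(L_J(N))\cap\Delta_+=\Delta_J\cap\Delta_+$, and $L_J(N)\simeq D_\Sigma^xL(\lambda)$.
\end{proposition}
\begin{proof}
The Lie algebra $\n_J^-$ is generated by the finite-dimensional $\lv_J$-modules $(\ad U(\lv_J))f_i$, $i\notin J$. So the homogeneous components of $U(\n_J^-)$ with respect to $Q/Q_J$ are finite-dimensional. As $N$ has bounded multiplicities, $U(\n_J^-)\otimes N$ has finite ones. The second claim follows from $\Supp N\subset\Supp L_J(N)\subset\Supp N-Q^+$.

The $e_{-\beta}$, $\beta\in\Sigma$, are injective on $L^J(\lambda)\subset L(\lambda)$, hence on $L(\lambda)$. Thus $P=D_\Sigma^xL(\lambda)$ is simple over $D_\Sigma U$. Its part with weights in $\lambda-x+Q_J$ is $N$, and it is killed by $\n_J^+$. A nonzero $U$-submodule of $P$ has localization $P$, so it meets $N$ and therefore contains $N$. Hence $UN$ is simple, and $UN\simeq L_J(N)$. Both $e_\beta$ and $e_{-\beta}$ are injective on this finite weight module, so $e_{-\beta}$ is bijective on it. Therefore $UN$ is a $D_\Sigma U$-submodule, and $UN=P$.
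\end{proof}

\section{The imaginary cone and the limit roots}

Most statements of this section are known in some form, see \cite[Chapter 5]{K} and \cite{DHR}, and \cite{Ma} for root multiplicities. We prove the versions we need.

\subsection{The imaginary cone}
Let $K\subset V$ be the closed convex cone generated by $\Delta_+^{im}$. It is $W$-stable and consists of vectors $y\geq0$.

\begin{lemma}\label{lem-K}
\begin{itemize}
\item[(i)] The strictly antidominant vectors lie in $K^\circ$. Each element of $Q\cap K^\circ$ is a root, and it is $W$-conjugate to an antidominant $\beta$ with $I(\beta)=I$.
\item[(ii)] $(y,y')\leq0$ for $y,y'\in K$. For $\gamma\in K^\circ$ there is $\epsilon>0$ such that $(\gamma,y)\leq-\epsilon\|y\|$ for all $y\in K$.
\item[(iii)] If $\gamma\in Q$ is strictly antidominant, then $\gamma+\rho\in K$ for every positive real root $\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
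(i) The strictly antidominant vectors form an open cone whose points in $Q$ are roots. In a $W$-orbit in $Q\cap K^\circ$, an element of minimal height is antidominant. It has no zero coordinate, since it is interior.

(ii) It suffices to check the first claim for two imaginary roots, one of which we may take antidominant. This case is clear. A nonzero $y\in K$ is not orthogonal to $V$, so $(\,\cdot\,,y)$ is negative on $K^\circ$. Compactness gives $\epsilon$.

(iii) We have $\langle\gamma,\rho^\vee\rangle\leq-1$, so $\gamma+\rho$ lies on the segment from $\gamma$ to $s_\rho\gamma$.
\end{proof}

\begin{proposition}\label{prop-mult}
If $\beta_n\in Q\cap K^\circ$ and $(\beta_n,\beta_n)\to-\infty$, then the multiplicities $m(\beta_n)$ are unbounded.
\end{proposition}
\begin{proof}
Let $\beta\in Q$ be antidominant with $I(\beta)=I$. We first show that
\begin{equation}\label{eq-mono}
m(\beta')\leq m(\beta)\quad\text{for every positive root }\beta'\leq\beta.
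\end{equation}
Let $\eta=\beta-\beta'\neq0$. By induction on the height of $\eta$, it is enough to find $i\in I(\eta)$ with $(\beta',\alpha_i)<0$, because $\ad e_i$ is then injective on $\g_{\beta'}$. Suppose there is no such $i$. Then $(\eta,\alpha_i)\leq0$ for $i\in I(\eta)$, so $\eta$ is antidominant. Hence $0\leq(\eta,\beta')\leq0$. It follows that $(\eta,\alpha_j)=0$ for $j\in I(\beta')$, and $(\beta',\alpha_i)=0$ for $i\in I(\eta)$. Since $I(\eta)\cup I(\beta')=I$, the first equality shows that no node outside $I(\eta)$ is adjacent to $I(\eta)$. So $I(\eta)=I$. In the same way the second equality gives $I(\beta')=I$. Thus $\eta$ is orthogonal to $V$, which is impossible. This proves (\ref{eq-mono}).

By Lemma \ref{lem-K}(i) we may assume that the $\beta_n$ are antidominant with $I(\beta_n)=I$. We may also assume that $\beta_n/\|\beta_n\|$ tends to a limit $y$. Let $J$ be a connected component of $I(y)$. As $y$ is antidominant, $J$ is not of finite type. The coordinates of $\beta_n$ indexed by $J$ tend to infinity. By (\ref{eq-mono}) it remains to find positive roots of unbounded multiplicity in $Q_J$, or in $\alpha_j+Q_J$ for some $j\notin J$.

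If $J$ is indefinite, take a positive root $\beta\in Q_J$ with $(\beta,\beta)<0$. The Lie algebra $\bigoplus_{k\geq1}\g_{k\beta}$ is free and all its summands are nonzero, \cite[Proposition 5.5, Corollary 11.12]{K}. So the $m(k\beta)$ are unbounded. If $J$ is affine, take $j\notin J$ adjacent to $J$. Then $f_j$ generates a highest weight module of positive level over the affine subalgebra. It contains a Fock module of the Heisenberg subalgebra, so its multiplicities are unbounded.
\end{proof}

\subsection{Limit roots}
We identify rays in $V$ with unit vectors. Let $\Lambda$ be the set of accumulation points of the rays of the positive real roots. It is nonempty, compact and $W$-stable. It consists of isotropic rays, and it lies in $K$ by Lemma \ref{lem-K}(iii). Suppose that the rays of distinct positive real roots $\rho_n$ tend to $\delta$, and that $(y,\delta)\neq0$. The formula for a reflection shows that
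\begin{equation}\label{eq-refl}
\text{the ray of }s_{\rho_n}y\text{ tends to the ray of }-(y,\delta)\delta.
\end{equation}

\begin{lemma}\label{lem-limit}
\begin{itemize}
\item[(i)] $K$ is the convex cone generated by $\Lambda$.
\item[(ii)] Every $W$-orbit in $\Lambda$ is dense in $\Lambda$.
\item[(iii)] If $\Lambda$ is connected, then every nonempty open subset of $\Lambda$ spans $V$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By duality it is enough to show that a form $\xi\in V^*$ that is positive on $\Lambda$ is nonnegative on $K$. Such a $\xi$ is negative on only finitely many positive real roots. If $\xi(\alpha_i)<0$, then applying $s_i$ lowers their number. So a $W$-conjugate of $\xi$ is nonnegative on all simple roots, and hence on $K$.

(ii) Let $\delta,\delta'\in\Lambda$. Neither is orthogonal to $V$. So $W\delta'$ spans $V$, and $(w\delta',\delta)<0$ for some $w$. Now apply (\ref{eq-refl}) to $y=w\delta'$.

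(iii) For $\delta\in\Lambda$ let $V_\delta$ be the span of any sufficiently small neighborhood of $\delta$ in $\Lambda$. Then $V_{w\delta}=wV_\delta$, and $V_{\delta'}\subset V_\delta$ for $\delta'$ near $\delta$. By (ii), $\dim V_\delta$ does not depend on $\delta$. So $V_\delta$ is locally constant, hence constant. It therefore equals the span of $\Lambda$, which is $V$.
\end{proof}

Call $A$ \emph{Lorentzian} if the form on $V$ is nondegenerate of signature $(|I|-1,1)$.

\begin{proposition}\label{prop-connected}
The set $\Lambda$ is connected in each of the following cases.
\begin{itemize}
\item[(i)] $A$ is hyperbolic and $|I|\geq3$.
\item[(ii)] $A$ is Lorentzian and $a_{ij}a_{ji}\leq3$ for all $i\neq j$.
\item[(iii)] There is a connected affine $J\subset I$ such that $J\cup\{j\}$ is as in {\rm(i)} or {\rm(ii)} for every node $j\notin J$ adjacent to $J$.
\item[(iv)] $A$ is simply-laced, that is, $a_{ij}\in\{0,-1\}$ for $i\neq j$.
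\end{itemize}
\end{proposition}
\begin{proof}
In the first two cases $A$ is Lorentzian, and $K$ lies in one half of the cone $(y,y)\leq0$. An isotropic ray of $K$ is then extreme. So, by Lemma \ref{lem-limit}(i), $\Lambda$ is the set of all isotropic rays of $K$.

(i) Here $K$ is the whole half-cone, \cite[Proposition 5.10]{K}. So $\Lambda$ is a sphere of dimension $|I|-2\geq1$.

(ii) Let $\gamma\in Q$ be strictly antidominant. The height of $w\gamma$ is at least the length $\ell(w)$. So the accumulation points of the rays of $W\gamma$ are isotropic, and they lie in $\Lambda$. By (\ref{eq-refl}) every point of $\Lambda$ occurs.

The number $(w\gamma,ws_i\gamma)$ does not depend on $w$, and two orthogonal isotropic rays of $K$ coincide. Hence the distance between the rays of $w\gamma$ and $ws_i\gamma$ tends to $0$ as $\ell(w)\to\infty$. A partition of $\Lambda$ into two nonempty closed sets would therefore split the complement of a large ball in the Cayley graph of $W$ into two infinite sets with no edge between them. But all $s_is_j$ have finite order. So the infinite group $W$ has Serre's property (FA), \cite[\S I.6.5]{Se}, and it has only one end by Stallings' theorem, \cite{St}.

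(iii) Let $\delta\in\Lambda$ be the ray of the null root of $J$. If $j\in J$, or if $j$ is not adjacent to $J$, then $s_j\delta=\delta$. Otherwise $\delta$ and $s_j\delta$ belong to the set of limit roots of $J\cup\{j\}$, which is a connected subset of $\Lambda$. Thus $w\delta$ and $ws_j\delta$ always lie in the same connected component of $\Lambda$. This component contains $W\delta$, so it equals $\Lambda$ by Lemma \ref{lem-limit}(ii).

(iv) A connected simply-laced diagram that is not of finite type contains an affine subdiagram $J$. If $j$ is adjacent to $J$, then $\alpha_j$ is not orthogonal to the null root of $J$, so $J\cup\{j\}$ is Lorentzian. Hence (iii) applies.
\end{proof}

\section{Classification of simple weight modules}

\subsection{Escaping cones}
All our restrictions on supports come from the following inequality.

\begin{lemma}\label{lem-ineq}
Let $M$ be a finite weight module, $\mu\in\Supp M$, and let $\beta$ be a root with $(\mu,\beta)\neq0$. Then
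$$m(\beta)\leq\dim M^{\mu+\beta}+\dim M^{\mu-\beta}.$$
\end{lemma}
\begin{proof}
Fix a nonzero $v\in M^\mu$, and let $X_\pm\subset\g_{\pm\beta}$ be the subspaces that kill $v$. The codimension of $X_\pm$ is at most $\dim M^{\mu\pm\beta}$. For $a\in X_+$ and $b\in X_-$ we have $0=[a,b]v=(a,b)(\mu,\beta)v$, by \cite[Theorem 2.2]{K}. So $X_+$ and $X_-$ are orthogonal under the perfect pairing of $\g_\beta$ with $\g_{-\beta}$. Hence $\dim X_++\dim X_-\leq m(\beta)$.
\end{proof}

\begin{definition}
A nonempty open convex cone $\E\subset V$ is \emph{escaping} for a finite weight module $M$ if, for all $\beta\in\E\cap Q$ and $\nu\in\h^*$, only finitely many $\nu+k\beta$ with $k\geq0$ are weights of $M$.
\end{definition}

The definition concerns one ray at a time. The next proposition turns it into a uniform statement, valid up to the boundary of the cone.

\begin{proposition}\label{prop-key}
Let $M$ be a finite weight module with support in $\lambda+Q$, and let $\E$ be an escaping cone for $M$ that meets $K^\circ$. Then, for every $R$, only finitely many weights of $M$ lie within distance $R$ of $\lambda+(K\cap\overline\E)$.
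\end{proposition}
\begin{proof}
Suppose that there are infinitely many weights $\mu_n=\lambda+y_n+b_n$ with $y_n\in K\cap\overline\E$ and $\|b_n\|\leq R$. We may assume that $\|y_n\|\to\infty$. Fix $\gamma\in Q\cap\E\cap K^\circ$, and take $\epsilon$ as in Lemma \ref{lem-K}(ii). For a positive integer $r$, to be chosen below, set
$$\nu=\lambda-r\gamma,\qquad\beta_n=\mu_n-\nu=y_n+b_n+r\gamma.$$
If $r$ is large, then $b_n+r\gamma\in\E\cap K^\circ$ for all $n$. Hence $\beta_n\in Q\cap\E\cap K^\circ$. By Lemma \ref{lem-K}(ii),
\begin{align*}
(\beta_n,\beta_n)&\leq2(y_n,b_n+r\gamma)\leq2(c-r\epsilon)\|y_n\|,\\
\re(\mu_n,\beta_n)&\leq\re(\lambda+b_n,\beta_n)+(y_n,b_n+r\gamma)\leq(c-r\epsilon)\|y_n\|+c_r,
\end{align*}
where $c$ is independent of $n$ and $r$, and $c_r$ is independent of $n$. Fix a large $r$ with $r\epsilon>c$. Then both left-hand sides tend to $-\infty$, and we may assume that they are negative.

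We have $\nu+\beta_n\in\Supp M$, and $\E$ is escaping. So there is a largest $k=k_n\geq1$ with $\nu+k\beta_n\in\Supp M$. Moreover
$$\re(\nu+k\beta_n,\beta_n)=\re(\mu_n,\beta_n)+(k-1)(\beta_n,\beta_n)<0.$$
Lemma \ref{lem-ineq}, applied to the weight $\nu+k\beta_n$ and the root $k\beta_n$, gives
$$m(k\beta_n)\leq\dim M^{\nu+2k\beta_n}+\dim M^\nu=\dim M^\nu.$$
The weight $\nu$ does not depend on $n$, while $(k_n\beta_n,k_n\beta_n)\to-\infty$. This contradicts Proposition \ref{prop-mult}.
\end{proof}

\begin{lemma}\label{lem-line}
Let $M$ be a simple finite weight module with $\dim M>1$. Let $\E_+$ and $\E_-$ be escaping cones for $M$ that meet $K^\circ$ and $-K^\circ$, respectively. Then there is no nonzero $\delta\in K$ with $\delta\in\overline{\E_+}$ and $-\delta\in\overline{\E_-}$.
\end{lemma}
\begin{proof}
Suppose that there is such a $\delta$. Since $\dim M>1$, two weights of $M$ differ by a simple root $\alpha_i$. One of them, $\lambda$, satisfies $(\lambda,\alpha_i)\neq0$.

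Choose $R$ so that every ball of radius $R$ contains two points of $Q$ that differ by $\alpha_i$. Choose $\gamma$ so that the ball of radius $R$ about $\gamma$ lies in $K^\circ$. Then for each $n\geq0$ there is $\beta_n\in Q\cap K^\circ$ within distance $R$ of $\gamma+n\delta$ with $(\lambda,\beta_n)\neq0$. Each $\beta_n$ is a root, so by Lemma \ref{lem-ineq} one of $\lambda\pm\beta_n$ is a weight. By Proposition \ref{prop-key} for $M$ and $\E_+$, the sign $+$ occurs for only finitely many $n$. By the same proposition for ${}^\omega M$ and $-\E_-$, so does the sign $-$. This is a contradiction.
\end{proof}

\subsection{Modules for which the imaginary cone is escaping}

\begin{lemma}\label{lem-hw}
Let $M\neq0$ be a finite weight module for which $K^\circ$ is escaping. Assume that all $e_i$ are locally nilpotent on $M$. Then $M$ contains a highest weight vector.
\end{lemma}
\begin{proof}
Passing to a nonzero submodule at most $|I|$ times, we may assume that each $f_i$ is injective or locally nilpotent. In both cases, if $\mu\in\Supp M$ and $\re\langle\mu,\alpha_i^\vee\rangle>0$, then $\mu-\alpha_i\in\Supp M$.

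Suppose that there is no highest weight vector. Then there are nonzero weight vectors $v_0,v_1,\dots$ with $v_{n+1}=e_{i_n}v_n$. Dropping finitely many of them, we may assume that every index in $J=\{i_n\mid n\geq0\}$ occurs infinitely often. Let $\lambda$ be the weight of $v_0$.

Assume first that $J$ is of finite type. The elements of $\lv_J$ that act locally finitely on $U(\lv_J)v_0$ form a Lie subalgebra, by the theorem of Fernando and Kac, \cite[\S2]{Fe}. It contains $\h$ and all $e_j$, $j\in J$, hence the Borel subalgebra of $\lv_J$. By the PBW theorem, $v_0$ generates a finite-dimensional module over this Borel subalgebra. But that module contains all $v_n$, a contradiction.

So there is a nonzero antidominant $\delta\in Q_J$. Choose a strictly antidominant $\gamma\in Q$ so large that $\nu=\lambda-\gamma$ satisfies $\re\langle\nu,\alpha_i^\vee\rangle\geq0$ for all $i$. Fix $k\geq0$. The weights of the $v_n$ show that there is $\eta\geq\gamma+k\delta$ with $\nu+\eta\in\Supp M$. Take a minimal such $\eta$.

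We claim that $\eta$ is antidominant. Suppose that $(\eta,\alpha_i)>0$. Then $\nu+\eta-\alpha_i\in\Supp M$. By minimality, $\eta$ and $\gamma+k\delta$ have the same $i$-th coordinate. This gives $(\eta,\alpha_i)\leq(\gamma+k\delta,\alpha_i)<0$, a contradiction.

As $I(\eta)=I$, we get $\eta\in K$. Letting $k$ grow, we obtain infinitely many weights in $\nu+K$. This contradicts Proposition \ref{prop-key} with $\E=K^\circ$.
\end{proof}

\begin{theorem}\label{th-escaping}
Let $M$ be a simple finite weight module for which $K^\circ$ is escaping. Then $M\simeq{}^wL_J(N)$ for some $w\in W$, some $J$ of finite type, and some cuspidal $\lv_J$-module $N$.
\end{theorem}
\begin{proof}
Let $\lambda\in\Supp M$. For each $\rho\in S(M)\cap\Delta_+$, the point $\lambda+\rho$ is a weight. By Lemma \ref{lem-K}(iii) these weights are at bounded distance from $\lambda+K$. Hence $S(M)\cap\Delta_+$ is finite, by Proposition \ref{prop-key}.

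The cone $K^\circ$ is escaping for every ${}^wM$. So we may assume that $S=S(M)$ has the least number of positive roots among the sets $wS$. If $\alpha_i\in S$ and $-\alpha_i\notin S$, then $s_iS$ has fewer. Thus
$$J=\{j\in I\mid\alpha_j\in S\}=\{j\in I\mid\pm\alpha_j\in S\}.$$
The multiplicities of $M$ are constant along the cosets of $Q_J$, so all real roots of $\Delta_J$ belong to $S$. Since $S\cap\Delta_+$ is finite, $J$ is of finite type.

We now remove $J$ by twisted localization. All root vectors of $\lv_J$ act bijectively on $M$. So each $\lv_J$-submodule of $M$ has constant multiplicities along the cosets of $Q_J$. Therefore $M$ has a simple $\lv_J$-submodule $N'$, and $N'$ is cuspidal. Write $N'\simeq D_\Sigma^xL^J(\lambda')$ as in Theorem \ref{th-FM}, and put
$$M'=D_\Sigma^{-x}M.$$
As $D_\Sigma M=M$, this is a finite weight module with support $\Supp M+x$. In particular $K^\circ$ is escaping for $M'$.

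The module $M'$ contains $L^J(\lambda')$, hence a nonzero weight vector $v'$ killed by all $e_j$, $j\in J$. For $i\notin J$ the element $e_i$ commutes with all $e_{-\beta}$, $\beta\in\Sigma$. So it acts on $M'$ as it does on $M$, that is, locally nilpotently. Thus all $e_i$, $i\in I$, are locally nilpotent on $Uv'$. By Lemma \ref{lem-hw}, $M'$ contains a highest weight vector $v$.

Since $M'$ is simple over $D_\Sigma U$, we have $M'=D_\Sigma(Uv)$. Let $\mu+x$ be the weight of $v$. Then $\mu\in\Supp M$, and $\Supp M\subset\mu+Q_J-Q^+$. So the nonzero $\lv_J$-module $N=\bigoplus_{\gamma\in Q_J}M^{\mu+\gamma}$ is killed by $\n_J^+$. It is simple because $M$ is, and it is cuspidal. Therefore $M\simeq L_J(N)$.
\end{proof}

\subsection{Modules with support in a half-space}

\begin{proposition}\label{prop-half}
Let $M$ be a simple finite weight module whose support lies in a half-space. Then $K^\circ$ is escaping for $M$ or for ${}^\omega M$.
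\end{proposition}
\begin{proof}
We may assume that $\dim M>1$. Let $\xi\neq0$ be bounded above on $\Supp M-\lambda$. The cone $\E=\{y\mid\xi(y)>0\}$ is escaping. If $\xi$ takes both signs on $K^\circ$, then $\E$ meets $K^\circ$ and $-K^\circ$, and $\xi(\delta)=0$ for some $\delta\in K^\circ$. This contradicts Lemma \ref{lem-line} with $\E_\pm=\E$. So $\E$ contains $K^\circ$ or $-K^\circ$.
\end{proof}

\subsection{Non-integrable modules}
In this subsection $M$ is a non-integrable simple finite weight module, $S=S(M)$, and $C\subset V$ is the closed convex cone generated by $S$.

\begin{lemma}\label{lem-cone}
The set $S$ spans $V$, the cone $-C^\circ$ is escaping for $M$, and $\Lambda\subset C\cup-C$.
\end{lemma}
\begin{proof}
For each $i$, either $\alpha_i$ lies in the span of $S$, or $S$ is $s_i$-stable. So the span of $S$ is $W$-stable. It contains a real root, hence equals $V$.

Next, there is a real root $\alpha\notin S$. Indeed, otherwise $M$ would have constant multiplicities on a whole coset of $Q$. This is impossible by Lemma \ref{lem-ineq} and Proposition \ref{prop-mult}.

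Let $\beta\in Q\cap-C^\circ$, and suppose that $\nu+k\beta\in\Supp M$ for infinitely many $k\geq0$. The vector $-\beta$ is interior to the cone generated by a finite subset $S_0\subset S$. The lattice $Q'=\Z S_0$ has finite index $r$ in $Q$. We may keep only those $k$ that are congruent to a fixed $k_0$ modulo $r$. The monoid $\Z_{\geq0}S_0$ contains all points of $Q'$ in some translate of the cone $\R_{\geq0}S_0$. So, for any $y\in Q'$, it contains $y-(k-k_0)\beta$ for all large $k$ under consideration. Adding this element to $\nu+k\beta$, we get $\nu+k_0\beta+y\in\Supp M$. For $y\in r\Z\alpha$ this contradicts Lemma \ref{lem-string}. Hence $-C^\circ$ is escaping.

Finally, let $\delta\in\Lambda$ be the limit of the rays of positive real roots $\rho_n$. If infinitely many $\rho_n$ lie in $S\cup-S$, then $\delta\in C\cup-C$. Otherwise $S$ is stable under $s_{\rho_n}$ for large $n$. Since $S$ spans $V$, there is $y\in S$ with $(y,\delta)\neq0$. By (\ref{eq-refl}) we again obtain $\delta\in C\cup-C$.
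\end{proof}

\begin{proposition}\label{prop-nonint}
If $\Lambda$ is connected, then $K^\circ$ is escaping for $M$ or for ${}^\omega M$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem-cone}, $\Lambda$ is the union of the closed sets $\Lambda_+=\Lambda\cap C$ and $\Lambda_-=\Lambda\cap-C$. If one of them equals $\Lambda$, then $K\subset C$ or $K\subset-C$ by Lemma \ref{lem-limit}(i). In this case we are done, because $-C^\circ$ is escaping.

Suppose that neither of them equals $\Lambda$. Then each contains a nonempty open subset of $\Lambda$, namely the complement of the other. By Lemma \ref{lem-limit}(iii) each spans $V$. So the convex cones $K\cap C$ and $K\cap-C$ have nonempty interiors. In other words, the escaping cone $\E=-C^\circ$ meets both $-K^\circ$ and $K^\circ$. Since $\Lambda$ is connected, there is $\delta\in\Lambda_+\cap\Lambda_-$. Then $\delta\in K$ and $\pm\delta\in\overline\E$. This contradicts Lemma \ref{lem-line} with $\E_\pm=\E$.
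\end{proof}

\subsection{Main Theorem}
For a cuspidal $\lv_J$-module $N$ let
$$F(N)=\{i\in I\setminus J\mid f_i\text{ is locally nilpotent on }L_J(N)\}.$$
For $i\notin J$ the element $e_i$ kills $N$. So if $i\in F(N)$, then $\langle\mu,\alpha_i^\vee\rangle\in\Z_{\geq0}$ for all $\mu$ in the $Q_J$-coset $\Supp N$. In particular $i$ is not adjacent to $J$. Conversely, let $i\notin J$ be not adjacent to $J$, and let $\alpha_i^\vee$ act on $N$ by $k\in\Z_{\geq0}$. Then $f_i^{k+1}N$ is an $\lv_J$-submodule killed by $\n_J^+$, so it is zero, and $i\in F(N)$.

\begin{theorem}\label{th-main}
Let $\g$ be an indecomposable symmetrizable Kac--Moody algebra of indefinite type. Let $M$ be a simple weight $\g$-module with finite weight multiplicities. Assume that at least one of the following holds.
\begin{itemize}
\item[(a)] $M$ is not integrable, and $\Lambda$ is connected (for example, $\g$ is simply-laced, or hyperbolic of rank at least three).
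\item[(b)] The support of $M$ lies in a half-space.
\end{itemize}
Then $M$ or ${}^\omega M$ is isomorphic to
\begin{equation}\label{eq-list}
{}^wL_J(N)\simeq{}^w\bigl(D_\Sigma^xL(\lambda)\bigr),
\end{equation}
where $w\in W$, the connected components of $J\subset I$ are of finite type $A$ or $C$, and $N\simeq D_\Sigma^xL^J(\lambda)$ is a cuspidal $\lv_J$-module. Moreover:
\begin{itemize}
\item[(i)] Every module {\rm(\ref{eq-list})} is simple and has finite weight multiplicities. It is integrable if and only if $J=\emptyset$ and $\lambda$ is dominant integral.
\item[(ii)] If $\dim M>1$, then only one of $M$ and ${}^\omega M$ has the form {\rm(\ref{eq-list})}.
\item[(iii)] ${}^wL_J(N)\simeq L_{J'}(N')$ if and only if $J'=J$, $w=w_1w_2$ with $w_1\in W_J$ and $w_2\in W_{F(N)}$, and $N'\simeq{}^{w_1}N$.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{prop-nonint} or Proposition \ref{prop-half}, $K^\circ$ is escaping for $M$ or for ${}^\omega M$. The first assertion now follows from Theorem \ref{th-escaping}, Theorem \ref{th-FM}, and Proposition \ref{prop-ind}. The examples in (a) come from Proposition \ref{prop-connected}.

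Part (i) follows from Proposition \ref{prop-ind} and \cite[Lemma 10.1]{K}.

For (ii), note that $J\neq I$ and that all coordinates of a vector in $K^\circ$ are positive. So $K^\circ$ is escaping for $L_J(N)$, and hence for all modules (\ref{eq-list}). If both $M$ and ${}^\omega M$ had this form, we would contradict Lemma \ref{lem-line} with $\E_\pm=\pm K^\circ$.

For (iii), put $L=L_J(N)$ and $S=S(L)$. If $i\in J$, then ${}^{s_i}L\simeq L_J({}^{s_i}N)$ and $F({}^{s_i}N)=F(N)$. If $i\in F(N)$, then ${}^{s_i}L\simeq L$, because $e_i$ and $f_i$ are locally nilpotent on $L$. The groups $W_J$ and $W_{F(N)}$ commute, so this proves the ``if'' part.

We prove the converse by induction on $\ell(w)$. For $w=1$, the module $L$ determines $J$ by Proposition \ref{prop-ind}, and then it determines $N$ as the space of $\n_J^+$-invariants. For $w\neq1$, choose $i$ with $w\alpha_i<0$. If $-\alpha_i\notin S$, then $i\in F(N)$. If $-\alpha_i\in S$, then $-w\alpha_i\in wS\cap\Delta_+\subset\Delta_{J'}$. Since $\Delta_{J'}\subset wS$, we get $\alpha_i\in S$, that is, $i\in J$. In both cases we apply the induction hypothesis to $ws_i$ and ${}^{s_i}L$.
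\end{proof}

\begin{remark}
The theorem reduces the characters of these modules to those of highest weight modules. With $\sigma=\sum_{\beta\in\Sigma}\beta$, the definition of localization gives
$$\dim\bigl(D_\Sigma^xL(\lambda)\bigr)^{\mu-x}=\lim_{k\to\infty}\dim L(\lambda)^{\mu-k\sigma}.$$
\end{remark}

\begin{thebibliography}{DMP}

\bibitem[Bo]{Bo} R. Borcherds, Vertex algebras, Kac--Moody algebras, and the Monster, Proc. Nat. Acad. Sci. USA 83 (1986), 3068--3071.

\bibitem[CG]{CG} A. Cavaness, D. Grantcharov, Bounded weight modules of the Lie algebra of vector fields on $\C^2$, arXiv:1611.01821.

\bibitem[Ch]{Ch} V. Chari, Integrable representations of affine Lie-algebras, Invent. Math. 85 (1986), 317--335.

\bibitem[CP]{CP} V. Chari, A. Pressley, New unitary representations of loop groups, Math. Ann. 275 (1986), 87--104.

\bibitem[DG]{DG} I. Dimitrov, D. Grantcharov, Classification of simple weight modules over affine Lie algebras, arXiv:0910.0688.

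\bibitem[DMP]{DMP} I. Dimitrov, O. Mathieu, I. Penkov, On the structure of weight modules, Trans. Amer. Math. Soc. 352 (2000), 2857--2869.

\bibitem[DHR]{DHR} M. Dyer, C. Hohlweg, V. Ripoll, Imaginary cones and limit roots of infinite Coxeter groups, Math. Z. 284 (2016), 715--780.

\bibitem[Fe]{Fe} S. Fernando, Lie algebra modules with finite-dimensional weight spaces, I, Trans. Amer. Math. Soc. 322 (1990), 757--781.

\bibitem[FT]{FT} V. Futorny, A. Tsylke, Classification of irreducible nonzero level modules with finite-dimensional weight spaces for affine Lie algebras, J. Algebra 238 (2001), 426--441.

\bibitem[GS]{GS} D. Grantcharov, V. Serganova, Simple weight modules with finite weight multiplicities over the Lie algebra of polynomial vector fields, arXiv:2102.09064.

\bibitem[HLR]{HLR} C. Hohlweg, J.-P. Labb\'e, V. Ripoll, Asymptotical behaviour of roots of infinite Coxeter groups, Canad. J. Math. 66 (2014), 323--353.

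\bibitem[K]{K} V. Kac, Infinite dimensional Lie algebras, third edition, Cambridge University Press, 1990.

\bibitem[Ma]{Ma} T. Marquis, On the structure of Kac--Moody algebras, Canad. J. Math. 73 (2021), 1124--1152.

\bibitem[M]{M} O. Mathieu, Classification of irreducible weight modules, Ann. Inst. Fourier 50 (2000), 537--592.

\bibitem[Se]{Se} J.-P. Serre, Trees, Springer, 1980.

\bibitem[St]{St} J. Stallings, Group theory and three-dimensional manifolds, Yale University Press, 1971.

\bibitem[XL]{XL} Y. Xue, R. L\"u, Classification of simple bounded weight modules of the Lie algebra of vector fields on $\C^n$, arXiv:2001.04204.

\bibitem[Y]{Y} M. Yousofzadeh, Admissible modules over affine Lie superalgebras: The final step in the characterization, arXiv:2601.21614.

\end{thebibliography}

\end{document}
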